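\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
\newcommand{\CVc}{\operatorname{Conv_{c}}(\Rn)}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\V}{\mathcal V}
\newcommand{\Ind}{\mathrm{I}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\oZ}{\operatorname{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Upper Semicontinuous $\SLn$ Invariant Valuations on Log-Concave Functions}
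\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the upper semicontinuous, $\SLn$ and translation invariant valuations on log-concave functions on $\Rn$ that commute with multiplication by positive constants. This is a functional version of the Ludwig--Reitzner theorem. Besides the maximum and the integral, there is a family of affine surface areas, parametrized by a function of two variables and two constants. As consequences, we list the members that are homogeneous under dilations and characterize the affine surface area of Li, Sch\"utt and Werner.
\bigskip

{\noindent
{\bf 2020 AMS subject classification:} 52B45 (26B25, 49J45, 52A41, 53A15).\\
{\bf Keywords:} valuations, log-concave functions, affine surface area, upper semicontinuity, $\SLn$ invariance.}
\end{abstract}

\section{Introduction and Main Results}

Dehn's solution of Hilbert's third problem showed how much can be learned from geometric quantities that behave additively under dissection. A real-valued map $\mu$ on the space $\Kn$ of convex bodies in $\Rn$ is a \emph{valuation} if
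$$\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$$
whenever $K\cup L$ is convex. By a theorem of Blaschke, the continuous, $\SLn$ and translation invariant valuations are spanned by the constants and the volume $V_n$.

One of the central invariants of affine geometry is missing from this list. Throughout, let $n\ge2$ and
$$\theta=\frac1{n+1}.$$
For a closed convex set $D\subseteq\Rn$ with interior points, let $\Omega_D$ be the measure $\kappa^\theta\d\mathcal H^{n-1}$ on $\partial D$, where $\kappa$ is the generalized Gauss curvature. If $D$ has no interior points, put $\Omega_D=0$. The \emph{affine surface area} $\Omega(K)=\Omega_K(\Rn)$ is an $\SLn$ and translation invariant valuation on $\Kn$ \cite{schuett}. It vanishes on polytopes and is not continuous, but it is upper semicontinuous \cite{lutwak}. Ludwig and Reitzner proved that it completes the list.

\begin{theorem}[\!\!\cite{ludwig,lr99}]
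\label{thm:lr}
The upper semicontinuous, $\SLn$ and translation invariant valuations on $\Kn$ are the maps $c_0+c_1V_n+c_2\Omega$ with $c_0,c_1\in\R$ and $c_2\ge0$.
\end{theorem}

The usual functional counterparts of convex bodies are the log-concave functions $e^{-u}$. Here $u$ belongs to the space $\CVc$ of proper, lower semicontinuous, convex functions $u:\Rn\to(-\infty,\infty]$ that are coercive, and this space carries the topology of epi-convergence. A map $\oZ:\CVc\to\R$ is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ belong to $\CVc$. It is \emph{$\SLn$ and translation invariant} if $\oZ(u\circ\phi)=\oZ(u)$ for all affine maps $\phi$ of determinant one. Colesanti, Ludwig and Mussnig found the analog of Blaschke's theorem.

\begin{theorem}[\!\!\cite{clm}]
\label{thm:clm}
The non-negative, continuous, $\SLn$ and translation invariant valuations on $\CVc$ are the maps
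$$u\mapsto\zeta_0(\min u)+\int_{\dom u}\zeta_1(u(x))\d x,$$
where $\zeta_0,\zeta_1:\R\to[0,\infty)$ are continuous and $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$.
\end{theorem}

Mussnig \cite{mussnig1,mussnig2} showed that on finite coercive functions, and on finite super-coercive functions, exactly one more type of valuation appears. It is the functional polar volume $\int\zeta_2(y\cdot\nabla u^*(y)-u^*(y))\d y$, where $u^*$ is the Legendre transform of $u$.

These results assume continuity and therefore cannot detect affine surface area. Several functional affine surface areas have been proposed \cite{aksw,cfglsw,ch,lsw}. In particular, Li, Sch\"utt and Werner \cite{lsw} used floating functions to obtain the invariant valuation
\begin{equation}
\label{eq:lsw}
\operatorname{as}(e^{-u})=\int_{\dom u}e^{-u}(\det\nabla^2u)^{\frac1{n+2}}\d x.
\end{equation}
The closest earlier classification is due to Ba\^eta \cite{baeta1,baeta2} and builds on \cite{bl}. She considers Lipschitz convex functions with polytopal domain, strengthens epi-convergence by a uniform Lipschitz bound, and assumes in addition that adding an affine function to $u$ does not change $\oZ(u)$. The resulting valuations are $c_0+c_1V_n(\dom u)+\int h(\det\nabla^2u)\d x$ with suitable concave $h$. For general domains she expects further valuations, such as the affine surface area of the domain. Neither $\int e^{-u}\d x$ nor \eqref{eq:lsw} has this additional invariance.

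We prove an analog of Theorem~\ref{thm:lr} on all of $\CVc$. Call $\oZ$ \emph{vertically covariant} if
$$\oZ(u+t)=e^{-t}\oZ(u)$$
for all $u\in\CVc$ and $t\in\R$. This means that $\oZ$ is positively homogeneous of degree one as a functional of $e^{-u}$, as are the maximum, the integral and \eqref{eq:lsw}.

The answer involves two second order invariants. For $p\in\Rn\setminus\{0\}$ and a positive semidefinite matrix $A$ with cofactor matrix $\cof A$, set
$$\sigma(p,A)=p\cdot(\cof A)p,\qquad\beta(p,A)=\inf\{\xi\cdot A\xi\,:\,\xi\cdot p=1\}.$$
Their product is $\det A$. Write $\sigma_u$ and $\beta_u$ for their values at $(\nabla u,\nabla^2u)$. These are defined a.e.\ on $\{\nabla u\ne0\}$, which we regard as a subset of $\interior\dom u$. The function $\sigma_u$ is $|\nabla u|^{n+1}$ times the Gauss curvature of the level set, while $\beta_u$ measures the convexity of $u$ across level sets. For a function $\zeta$ of two variables we abbreviate $\zeta[p,A]=\zeta(\sigma(p,A),\beta(p,A))$.

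Let $Q=[-\frac12,\frac12]^n$. A triple $(\zeta,c_2,c_3)$ with $\zeta:[0,\infty)^2\to[0,\infty)$ and $c_2,c_3\ge0$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\zeta$ is continuous, concave in each variable, and $\zeta(0,0)=0$.
\item[(A2)] If $p\ne0$, $\varphi\in C_c^\infty(\interior Q)$ and $A+\nabla^2\varphi$ is everywhere positive definite, then
$$\int_Q\zeta[p,A+\nabla^2\varphi(x)]\d x\le\zeta[p,A].$$
\item[(A3)] For every $\eta>0$ there are $C>0$ and numbers $\omega_j\ge0$ with $\sum_{j\in\mathbb Z}\omega_j<\infty$ such that
$$\zeta(s,b)\le\min\big\{c_2+\eta+Cs^\theta,\;C+(c_3+\eta)s^\theta\big\}+\omega_j\,s^\theta b$$
whenever $2^j\le s\le2^{j+1}$ and $b\ge0$.
\end{enumerate}
Condition (A2) is quasiconcavity in the sense of Morrey and Meyers \cite{morrey,meyers}. Let $D_u$ be the closure of $\dom u$, and let $S_u$ be the set of all $y\ne0$ at which $u^*$ is twice differentiable and $\nabla^2u^*(y)y=0$. Put $\zeta^\infty(a)=a\lim_{b\to\infty}\zeta(1/a,b)/b$ for $a>0$ and $\zeta^\infty(0)=0$. The affine surface area associated with an admissible triple is
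\begin{equation}
\label{eq:phi}
\begin{split}
\Phi(u)={}&\int_{\{\nabla u\ne0\}}e^{-u}\zeta(\sigma_u,\beta_u)\d x+c_2\int_{\argmin u}e^{-u}\d x+c_3\int_{\partial D_u}e^{-u}\d\Omega_{D_u}\\
&+\int_{S_u}e^{u^*(y)-y\cdot\nabla u^*(y)}\,\zeta^\infty\Big(\frac{\tr\cof\nabla^2u^*(y)}{|y|^2}\Big)\d y.
\end{split}
\end{equation}
The last term is a weighted form of the functional polar volume. It records, for example, the creases of $u$ along level sets.

\begin{theorem}
\label{thm:main}
For $n\ge2$, a map $\oZ:\CVc\to\R$ is an upper semicontinuous, $\SLn$ and translation invariant, vertically covariant valuation if and only if there are $c_0,c_1\in\R$ and an admissible triple $(\zeta,c_2,c_3)$ such that
\begin{equation}
\label{eq:main}
\oZ(u)=c_0\,e^{-\min u}+c_1\int_{\Rn}e^{-u}\d x+\Phi(u)
\end{equation}
for every $u\in\CVc$. The function $\zeta$ and the constants $c_0,\dots,c_3$ are unique.
\end{theorem}

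Let $\V$ denote the class of valuations in Theorem~\ref{thm:main}. In two natural subclasses, admissibility reduces to elementary conditions. We say that $\oZ$ is \emph{homogeneous of degree $q$} if $\oZ(u(\cdot/\lambda))=\lambda^q\oZ(u)$ for all $\lambda>0$. In the next two theorems, $h$ ranges over the continuous, concave functions $[0,\infty)\to[0,\infty)$.

\begin{theorem}
\label{thm:hom}
Let $\alpha\in\R$. The valuations in $\V$ that are homogeneous of degree $n(1-2\alpha)$ are precisely the following.
\begin{enumerate}[(i)]
\item For $\alpha=0$, with $c_1\in\R$ and $\sup h\le c_2<\infty$,
$$c_1\int_{\Rn}e^{-u}\d x+\int_{\{\nabla u\ne0\}}e^{-u}h(\beta_u)\d x+c_2\int_{\argmin u}e^{-u}\d x.$$
\item For $0<\alpha<\theta$, with $\int_1^\infty h(b)^{\theta/\alpha}\,b^{-2}\d b<\infty$,
$$\int_{\{\nabla u\ne0\}}e^{-u}\sigma_u^\alpha\,h(\beta_u)\d x.$$
\item For $\alpha=\theta$, with $\sup h\le c_3<\infty$,
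$$\int_{\{\nabla u\ne0\}}e^{-u}\sigma_u^\theta\,h(\beta_u)\d x+c_3\int_{\partial D_u}e^{-u}\d\Omega_{D_u}.$$
\item For $\alpha=\frac12$, the multiples of $e^{-\min u}$. For all other $\alpha$, only $0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:tilt}
A map $\oZ:\CVc\to\R$ belongs to $\V$, vanishes on functions whose domain is a point, and satisfies $\oZ(u+l)\le\oZ(u)$ for every affine function $l$ that is non-negative on $\dom u$, if and only if
$$\oZ(u)=\int_{\dom u}e^{-u}h(\det\nabla^2u)\d x+c\int_{\partial D_u}e^{-u}\d\Omega_{D_u}$$
with $c\ge0$ and $\int_1^\infty h(b)^{n+1}b^{-2}\d b<\infty$. Such a map is homogeneous of degree $n^2/(n+2)$ if and only if it is a non-negative multiple of \eqref{eq:lsw}.
\end{theorem}

\begin{remark*}
The last term of \eqref{eq:phi} vanishes in Theorems~\ref{thm:hom} and~\ref{thm:tilt}, but not in general. The function $\zeta(s,b)=\min\{b,sb\}$ is admissible with $c_2=c_3=0$. If $e^{-u}$ is the characteristic function of the unit ball, then only the last term contributes, and it equals $\int_{\Rn}\min\{1,|y|^{-n-1}\}\d y$.
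\end{remark*}

\begin{remark*}
Replacing $\oZ(u)$ by $\oZ(u/c)$ reduces the condition $\oZ(u+t)=e^{-ct}\oZ(u)$ with $c>0$ to the one above. We do not treat valuations without any condition on $t\mapsto\oZ(u+t)$. That class contains further examples, such as $V_n(\{u\le0\})$.
\end{remark*}

Two ideas in the proof come from Ludwig and Reitzner \cite{lr99}: adding zonotopes in order to smooth a body, and transplanting small pieces of one convex surface into another. Ba\^eta \cite{baeta2} adapted their approach to functions. The use of cone functions follows \cite{clm}, and the interior part of the semicontinuity proof is the blow-up method of Fonseca and M\"uller \cite{fm}.

\section{Convex Functions}

Let $\CV$ be the space of all proper, lower semicontinuous, convex functions on $\Rn$. We write $u_k\to u$ for epi-convergence. Let $\Ind_K$ be $0$ on $K$ and $\infty$ elsewhere. For $0\in K\in\Kn$, let $\ell_K$ be the non-negative function with $\{\ell_K\le t\}=tK$ for $t\ge0$. Put $q_{p,A}(x)=p\cdot x+\frac12x\cdot Ax$. The unit ball is $B^n$, and $A<A'$ means that $A'-A$ is positive definite. Cubes are parallel to the axes, and $C$ denotes constants that may change from line to line.

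Convex functions are twice differentiable a.e.\ in the interior of their domains, and at such points the subdifferential is differentiable \cite[Theorem 13.51]{rw}. The following facts are in \cite[Proposition 7.4, Theorems 7.6, 7.17, 11.34 and 12.35]{rw} and \cite[Lemmas 5 and 8]{clm}.

\begin{lemma}
\label{le:epi}
Let $u_k,u\in\CV$.
\begin{enumerate}[(i)]
\item If $D_u$ has interior points, then $u_k\to u$ is equivalent to pointwise convergence on a dense set, and to locally uniform convergence off $\partial D_u$. A monotone sequence epi-converges to the lower semicontinuous hull of its pointwise limit.
\item $u_k\to u$ if and only if $u_k^*\to u^*$. In this case, $y_k\in\partial u_k(x_k)$ and $(x_k,y_k)\to(x,y)$ imply $y\in\partial u(x)$.
\item If $u_k\to u$ in $\CVc$, then $\{u_k\le t\}\to\{u\le t\}$ for $t\ne\min u$, and there are $a,a'>0$ with $u_k(x)\ge a|x|-a'$ for all $k$ and $x$.
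\item For $a,a'>0$, the set $\{v\in\CVc:\min v=0,\ v\ge a|\cdot|-a'\}$ is compact.
\end{enumerate}
\end{lemma}

Call $(p,A)$ and $(\phi^tp,\phi^tA\phi)$ \emph{equivalent} if $\phi\in\SLn$. Equivalent pairs have the same invariants $\sigma$ and $\beta$.

\begin{lemma}
\label{le:inv}
Let $p,p'\ne0$ and $A,A'\ge0$.
\begin{enumerate}[(i)]
\item $\sigma$ and $\beta$ are non-decreasing in $A$, continuous along decreasing sequences of matrices, and increase strictly when $\eta\Id$ with $\eta>0$ is added. Moreover $\sigma\beta=\det A$, and $\beta=1/(p\cdot A^{-1}p)$ if $A>0$.
\item If $A>0$, then $(p,A)$ is equivalent to $(e_n,\diag(\sigma,1,\dots,1,\beta))$.
\item If $\sigma(p,A)<\sigma(p',A')$ and $\beta(p,A)<\beta(p',A')$, then $(p',A')$ is equivalent to a pair $(p,A'')$ with $A''>A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definitions and from $\sigma=|p|^2\det(A|_{p^\perp})$. For (ii), transform $A$ into a multiple of $\Id$ and then rotate $p$. This shows that $\sigma$ and $\beta$ determine the equivalence class. For (iii), note that $A'>0$, and choose $\eta>0$ so small that $A+\eta\Id$ still satisfies both inequalities. Bring $(p,A+\eta\Id)$ into the form (ii), increase the first and last diagonal entries, and transform back.
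\end{proof}

Since non-negative concave functions on $[0,\infty)$ are non-decreasing, (A1) implies
\begin{equation}
\label{eq:scale}
\zeta(s,b)\le\zeta(\lambda s,\lambda'b)\le\lambda\lambda'\zeta(s,b)\qquad\text{for }\lambda,\lambda'\ge1.
\end{equation}

For $u\in\CVc$ and $\e>0$, define the \emph{parallel function} $u_\e\in\CVc$ by $\epi u_\e=\epi u+\e B^{n+1}$. Equivalently,
$$u_\e^*=u^*+\e H,\qquad H(y)=\sqrt{1+|y|^2}.$$
We call $v\in\CV$ \emph{steep} if $D_v$ has interior points and $v$ has no subgradient at any point of $\partial D_v$.

\begin{lemma}
\label{le:par}
Let $u,v\in\CVc$ and $\e>0$.
\begin{enumerate}[(i)]
\item The map $u\mapsto u_\e$ is continuous, and $u_\e\to u$ as $\e\to0$. If $u\wedge v$ is convex, then $(u\wedge v)_\e=u_\e\wedge v_\e$ and $(u\vee v)_\e=u_\e\vee v_\e$.
\item $y\in\partial u(x)$ if and only if $y\in\partial u_\e(x+\e\nabla H(y))$, and then $u_\e(x+\e\nabla H(y))=u(x)-\e/H(y)$. In particular, $\argmin u_\e=\argmin u$.
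\item $u_\e$ is steep. In the interior of its domain, $\nabla u_\e$ is locally Lipschitz and $\nabla^2u_\e\le(\e\nabla^2H(\nabla u_\e))^{-1}$ a.e.
\item $D_{u_\e}=D_u+\e B^n$ has a $C^{1,1}$ boundary. At a boundary point, $u_\e$ equals the value of $u$ at the nearest point of $D_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{le:epi}(ii) and from the fact that the Legendre transform interchanges $u\wedge v$ and $u\vee v$ when $u\wedge v$ is convex \cite[Lemma 3.4, Proposition 3.5]{clm2}. Part (ii) follows from $\partial u_\e^*=\partial u^*+\e\nabla H$. Since $u_\e^*$ is strictly convex, $u_\e$ is steep and $C^1$ in the interior of its domain \cite[Theorems 26.1 and 26.3]{rock}. Its gradients $y,y'$ at $x,x'$ satisfy
$$(x-x')\cdot(y-y')\ge\e\,(\nabla H(y)-\nabla H(y'))\cdot(y-y'),$$
which gives the rest of (iii). Part (iv) is clear from the definition.
\end{proof}

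\section{Valuations on Convex Functions}

In this section we prove that $\Phi\in\V$. A valuation is \emph{simple} if it vanishes whenever $D_u$ has no interior points. Let $\V_+$ consist of the non-negative, simple members of $\V$. We set $\oZ(\infty)=0$.

\begin{lemma}
\label{le:measure}
Let $\oZ\in\V_+$. For every $u\in\CV$ there is a unique Radon measure $\mu_u$ on $\Rn$ with $\mu_u(P)=\oZ(u+\Ind_P)$ for all polytopes $P$. It has the following properties.
\begin{enumerate}[(i)]
\item $\mu_u$ vanishes on hyperplanes and outside $D_u$, and $\mu_{u+t}=e^{-t}\mu_u$. The map $u\mapsto\mu_u$ commutes with affine maps of determinant one.
\item If $u=v$ on an open set, then $\mu_u=\mu_v$ on this set.
\item If $u_k\to u$ and $L$ is compact, then $\limsup_k\mu_{u_k}(L)\le\mu_u(L)$.
\item If $u\in\CVc$, then $\mu_u(\Rn)=\oZ(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\oZ$ is simple, it is additive when the domain of a function is cut by a hyperplane. Cutting along all facet hyperplanes of the polytopes involved shows that $P\mapsto\oZ(u+\Ind_P)$ is additive under dissections, monotone and subadditive. By Lemma~\ref{le:epi}(iv) and upper semicontinuity,
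\begin{equation}
\label{eq:bounded}
\oZ(v)\le Ce^{-\min v}
\end{equation}
for all $v$ with domain in a fixed bounded set. If polytopes $P_k$ decrease to $P$, then either $u+\Ind_{P_k}\to u+\Ind_P$ in $\CVc$ or $\min_{P_k}u\to\infty$. In both cases $\oZ(u+\Ind_{P_k})$ decreases to $\oZ(u+\Ind_P)$. Hence the values on boxes define a Lebesgue--Stieltjes measure $\mu_u$.

For a general polytope $P$, choose $P_k$ as above with $P\subset\interior P_k$. Placing a finite union of boxes between $P$ and $P_k$ gives $\oZ(u+\Ind_P)\le\mu_u(P_k)$ and $\mu_u(P)\le\oZ(u+\Ind_{P_k})$. Thus $\mu_u(P)=\oZ(u+\Ind_P)$, and (i) and (ii) follow.

By covering $L$ with cubes from a fine grid, it suffices to prove (iii) when $L$ is a cube. Pass to a subsequence realizing the upper limit. The numbers $\min_Lu_k$ are bounded below. If they are unbounded, the limit is $0$ by \eqref{eq:bounded}. Otherwise a subsequence of $u_k+\Ind_L$ converges to some $v\in\CVc$ with $\dom v\subseteq L$ and $v=u$ on $\interior L$. The limit is then at most $\oZ(v)=\mu_v(\interior L)=\mu_u(L)$.

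For (iv), assume $\min u=u(0)=0$. For large $T$ put $K=\{u\le T\}$ and $v=u\vee\frac T2(1+\ell_K)$. Outside $K$, convexity gives $u\ge T\ell_K$, so $v=u$ there. Furthermore, $v(0)=T/2$ and $v\ge T/2+a|\cdot|$ with $a>0$ independent of $T$, because the diameter of $K$ is $O(T)$. Hence $\oZ(v)\le Ce^{-T/2}$. For a cube $L$ with $K\subset\interior L$, cutting along its facet hyperplanes yields
$$0\le\oZ(u)-\mu_u(L)=\oZ(v)-\mu_v(L)\le Ce^{-T/2}.\qedhere$$
\end{proof}

\begin{lemma}
\label{le:level}
The map $u\mapsto\int_\R e^{-t}\Omega(\{u\le t\})\d t$ belongs to $\V_+$. Its measure is
$$\Lambda_u=e^{-u}\sigma_u^\theta\d x+e^{-u}\Omega_{D_u},$$
where $\sigma_u=0$ on $\argmin u$. For every unit cube $L$ we have $\Lambda_u(L)\le Ce^{-\min_Lu}$.
\end{lemma}
\begin{proof}
Upper semicontinuity follows from that of $\Omega$, Lemma~\ref{le:epi}(iii) and Fatou's lemma. Here the affine isoperimetric inequality $\Omega\le CV_n^{(n-1)\theta}$ \cite{lutwak} supplies an integrable majorant. The other properties are inherited from $\Omega$. Since $\Omega(K\cap P)=\Omega_K(P)$ for polytopes $P$, the measure is $\int e^{-t}\Omega_{\{u\le t\}}\d t$, and the estimate follows.

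In $\interior D_u$ the level sets have Gauss curvature $\sigma_u|\nabla u|^{-n-1}$, so the coarea formula gives the first summand. Two convex hypersurfaces have the same curvature a.e.\ on their intersection. Hence on $\partial D_u$ the measure $\Omega_{\{u\le t\}}$ is the restriction of $\Omega_{D_u}$ to $\{u\le t\}$, which gives the second summand.
\end{proof}

The next estimate explains the form of (A3).

\begin{lemma}
\label{le:dyadic}
For $u\in\CV$, a unit cube $L$, $j\in\mathbb Z$ and $R>0$,
$$\int_{L\cap\{2^j\le\sigma_u\le2^{j+1},\ |\nabla u|\ge R\}}\sigma_u^\theta\beta_u\d x\le C\min\{1,2^{j\theta}/R\},$$
where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
If $|\nabla u|\ge R$, then $|\partial_iu|\ge R/\sqrt n$ for some $i$, and $\beta_u\le\partial_i^2u/(\partial_iu)^2$. On lines parallel to $e_i$ the function $\partial_iu$ is monotone. Integrating along these lines gives
$$\int_{L\cap\{|\nabla u|\ge R\}}\beta_u\d x\le2n^{3/2}/R.$$
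With $\rho=2^{j\theta}$, this proves the bound $C\rho/R$. It also shows that the part where $|\nabla u|\ge\rho$ contributes at most $C$. On the remaining part, use $\sigma_u^\theta\beta_u=\sigma_u^{\theta-1}\det\nabla^2u\le\rho^{-n}\det\nabla^2u$ and $\int_{\{|\nabla u|<\rho\}}\det\nabla^2u\d x\le V_n(\rho B^n)$.
\end{proof}

For the rest of this section, fix an admissible triple. By (A3),
\begin{equation}
\label{eq:growth}
\zeta(0,b)\le c_2\qquad\text{and}\qquad\zeta(s,b)\le C(1+s^\theta+s^\theta b).
\end{equation}
Let $m_u$ be the measure on $\Rn$ given by the first three integrals in \eqref{eq:phi}. By (A3) and the last two lemmas,
\begin{equation}
\label{eq:cube}
m_u(L)\le Ce^{-\min_Lu}
\end{equation}
for every unit cube $L$. In particular, $m_u$ is finite for $u\in\CVc$. Since $S_{u_\e}=\emptyset$, we have $\Phi(u_\e)=m_{u_\e}(\Rn)$.

\begin{lemma}
\label{le:limit}
For $u\in\CVc$, the numbers $\Phi(u_\e)$, $0<\e\le1$, decrease to $\Phi(u)$ as $\e$ decreases to $0$. In particular, $\Phi(u)<\infty$.
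\end{lemma}
\begin{proof}
Put $u_0=u$. The second term of \eqref{eq:phi} for $u_\e$ is $e^\e$ times that for $u$.

For the third term we project $\partial D_{u_1}$ along its normals onto $\partial D_{u_\e}$ (compare \cite{hug}). If $k_i\in[0,1]$ are the principal curvatures of $\partial D_{u_1}$, the area formula gives
$$\int e^{-u_\e}\d\Omega_{D_{u_\e}}=\int_{\partial D_{u_1}}e^{-u_1}\prod_{i=1}^{n-1}k_i^\theta\big(1-(1-\e)k_i\big)^{1-\theta}\d\mathcal H^{n-1}$$
for $0\le\e\le1$. Both sides vanish if $\e=0$ and $D_u$ has no interior points. So this term decreases to its value at $\e=0$.

It remains to show that the first term for $u_\e$ decreases to the sum of the first and last terms for $u$. On $W=\{\nabla u_1\ne0\}$ consider the locally Lipschitz maps
$$y(z)=\nabla u_1(z),\qquad x_\e(z)=z-(1-\e)\nabla H(y(z)).$$
By Lemma~\ref{le:par}(ii), $y\in\partial u_\e(x_\e)$ and $u_\e(x_\e)=u(x_0)-\e/H(y)$. Moreover, every point of $\{\nabla u_\e\ne0\}$ has exactly one preimage under $x_\e$, and the rest of $x_\e(W)$ is a null set.

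Write $M=\nabla^2u_1(z)$ and $N=\nabla^2H(y)$. The matrix $N^{1/2}MN^{1/2}$ has eigenvalues $\tau_i\in[0,1]$ and orthonormal eigenvectors $N^{1/2}\xi_i$. Put $d_i=1-(1-\e)\tau_i$. The Jacobian of $x_\e$ is $J_\e=\prod_id_i$. By the chain rule, for a.e.\ $z$ with $J_\e>0$, the Hessian of $u_\e$ at $x_\e$ is
$$A_\e=M(\Id-(1-\e)NM)^{-1}=\sum\nolimits_i\frac{\tau_i}{d_i}\,\xi_i\otimes\xi_i.$$
Thus, for $0\le\e\le1$, the first term for $u_\e$ equals
\begin{equation}
\label{eq:pullback}
\int_{W\cap\{J_\e>0\}}e^{-u(x_0)+\e/H(y)}\,\zeta[y,A_\e]\,J_\e\d z.
\end{equation}
If $M>0$, then $\zeta[y,A_\e]J_\e=\det M\cdot\zeta[y,A_\e]/\det A_\e$. This is non-decreasing in $\e$ by \eqref{eq:scale}, because $A_\e$ is non-increasing in $\e$. The same holds for singular $M$: replace the vanishing $\tau_i$ by $\delta$ and let $\delta$ decrease to $0$. Since \eqref{eq:pullback} is finite for $\e=1$, we may pass to the limit under the integral. There are three cases.

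If $J_0>0$, then $(1-O(\e))A_0\le A_\e\le A_0$, so $\zeta[y,A_\e]\to\zeta[y,A_0]$. These points give the first term for $u$.

If $J_0=0$ and $\det M=0$, then $\sigma\beta=0$ at $(y,A_\e)$, and $\sigma(y,A_\e)J_\e$ is a polynomial in $\e$. By \eqref{eq:growth}, $\zeta[y,A_\e]J_\e=O(J_\e^{1-\theta})\to0$.

If $J_0=0$ and $\det M>0$, we use $y$ as the variable of integration, so that $\d y=\det M\d z$. Up to null sets, these $z$ correspond bijectively to the $y$ for which $B=\nabla^2u^*(y)$ exists and is singular. Here $B=M^{-1}-N$, $A_\e^{-1}=B+\e N$ and $u(x_0)=y\cdot\nabla u^*(y)-u^*(y)$. We need the limit of $\zeta(\sigma,\beta)/(\sigma\beta)$, where
$$\frac1\beta=y\cdot(B+\e N)y,\qquad\frac1\sigma=\frac{\det(B+\e N)}{y\cdot(B+\e N)y}.$$
If $By\ne0$, then $\beta$ has a finite positive limit and $\sigma\to\infty$, so the limit is $0$ by \eqref{eq:growth}. If $By=0$, then $\cof B=a\,y\otimes y$ with $a=\tr\cof B/|y|^2$. Hence $\det(B+\e N)=\e a\,y\cdot Ny+O(\e^2)$, so $\beta\to\infty$ and $1/\sigma\to a$. The limit is $\zeta^\infty(a)$, by \eqref{eq:scale} if $a>0$ and by \eqref{eq:growth} if $a=0$. This gives the last term for $u$.
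\end{proof}

\begin{lemma}
\label{le:suff}
The functional $\Phi$ belongs to $\V$.
\end{lemma}
\begin{proof}
Each term of \eqref{eq:phi} is invariant and vertically covariant. For the last one, use the relation $\cof\nabla^2u^*(y)=a\,y\otimes y$ from the previous proof.

By Lemmas~\ref{le:par}(i) and~\ref{le:limit}, it suffices to check the valuation property on parallel functions, where the last term is absent. At a.e.\ point, the triples of value, gradient and Hessian of $u\vee v$ and $u\wedge v$ are those of $u$ and $v$ in some order. Hence the first two terms are valuations, and so is $\int e^{-u}\sigma_u^\theta\d x$. By Lemma~\ref{le:level}, the third term is a valuation too.

An infimum of upper semicontinuous functionals is upper semicontinuous. By the same two lemmas, it therefore suffices to prove $\limsup_k m_{v_k}(\Rn)\le m_v(\Rn)$ when $v_k\to v$ are parallel functions with the same $\e$. By \eqref{eq:cube} and Lemma~\ref{le:epi}(iii), the measures $m_{v_k}$ are bounded and tight. We may thus assume that they converge weakly, together with their total masses, to a measure $m$. We show $m\le m_v$ on three sets that cover $\Rn$. Fix $\eta>0$ and take $\omega_j$ from (A3). Note that $\nabla v_k\to\nabla v$ locally uniformly in $\interior D_v$, and that the Hessians are locally uniformly bounded there by Lemma~\ref{le:par}(iii).

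\emph{The set $K=\argmin v$.} It lies in $\interior D_v$. Given $\delta\in(0,1)$, on a sufficiently small open neighborhood $O$ of $K$ we have $|\nabla v_k|\le\delta$ for large $k$, and hence $\sigma_{v_k}\le C\delta^2$. By (A3) and Lemma~\ref{le:dyadic},
$$m(K)\le\liminf_km_{v_k}(O)\le(c_2+\eta+C\delta^{2\theta})\int_Oe^{-v}\d x+C\sum_{2^j\le C\delta^2}\omega_j.$$
Shrinking $O$ to $K$ and letting $\delta\to0$ and then $\eta\to0$ gives $m(K)\le m_v(K)$. The same argument applies to compact subsets of $K$.

\emph{The complement of $\interior D_v$.} Let $L$ be a compact subset and $R>0$. Since $v$ is steep, Lemma~\ref{le:epi}(ii) shows that on a sufficiently small open neighborhood $O$ of $L$, all subgradients of $v_k$ have norm at least $R$ for large $k$. By (A3) and Lemmas~\ref{le:measure}(iii), \ref{le:level} and~\ref{le:dyadic},
$$m(L)\le C\int_Oe^{-v}\d x+(c_3+\eta)\Lambda_v(\overline O)+C\sum_j\omega_j\min\{1,2^{j\theta}/R\}.$$
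Shrinking $O$ to $L$ and letting $R\to\infty$ and then $\eta\to0$ gives $m(L)\le c_3\Lambda_v(L)=m_v(L)$.

\emph{The set $\interior D_v\setminus K$.} Here the densities of $m_{v_k}$ are locally uniformly bounded, so $m$ has a density $m'$. Let $x$ be a Lebesgue point of $m'$ at which $v$ is twice differentiable, with gradient $p$ and Hessian $A$. Fix $\tau\in(0,1)$. A diagonal argument gives $r_j\to0$ and $k_j\to\infty$ such that $r_j^{-n}m_{v_{k_j}}(x+r_j\tau Q)\to\tau^nm'(x)$ and
$$w_j(z)=r_j^{-2}\big(v_{k_j}(x+r_jz)-v(x)-r_j\,p\cdot z\big)$$
converges locally uniformly to $q_{0,A}$. By convexity the gradients converge locally uniformly as well.

The gradients of $v_{k_j}$ on $x+r_jQ$ tend to $p$, so they can be mapped to $p$ by elements of $\SLn$ that tend to the identity. As the Hessians are bounded, for large $j$ and a.e.\ $z\in Q$ we get
$$\zeta[\nabla v_{k_j},\nabla^2v_{k_j}](x+r_jz)\le\zeta[p,\nabla^2w_j(z)+\eta\Id].$$
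Take $\chi\in C_c^\infty(\interior Q)$ with $0\le\chi\le1$ and $\chi=1$ on $\tau Q$, and put $\varphi_j=\chi(w_j-q_{0,A})$. Then
$$A+\eta\Id+\nabla^2\varphi_j=\chi\nabla^2w_j+(1-\chi)A+\eta\Id+o(1)\ge\tfrac\eta2\Id$$
for large $j$. By mollification and bounded convergence, (A2) applies to $\varphi_j$. Since $\zeta\ge0$, it yields $\tau^nm'(x)\le e^{-v(x)}\zeta[p,A+\eta\Id]$. Letting $\tau\to1$ and $\eta\to0$ completes the proof.
\end{proof}

\section{Approximation and Comparison}

The classification rests on two tools. The first reduces it to parallel functions.

\begin{lemma}
\label{le:zonoid}
If $\oZ\in\V_+$, then $\oZ(u)=\lim_{\e\to0}\oZ(u_\e)$ for every $u\in\CVc$.
\end{lemma}
\begin{proof}
Identify functions with their epigraphs. Let $E$ be such an epigraph and $w=(\xi,\tau)\in\Rn\times[0,\infty)$. The sets $E+[0,jw]$ and $E+[jw,(j+1)w]$ have union $E+[0,(j+1)w]$ and intersection $E+jw$. Hence
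$$0\le\oZ(E+[0,kw])=\oZ(E+[0,w])\sum_{j=0}^{k-1}e^{-j\tau}-\oZ(E)\sum_{j=1}^{k-1}e^{-j\tau}.$$
Letting $k\to\infty$ gives $\oZ(E+[0,w])\ge e^{-\tau}\oZ(E)$, that is, $\oZ(E+[-w,0])\ge\oZ(E)$.

By iteration, $\oZ(E+Y)\ge\oZ(E)$ for every zonotope $Y$ on which the last coordinate has maximum $0$. Such zonotopes approximate the ball $\e B^{n+1}-\e e_{n+1}$. By upper semicontinuity, $e^\e\oZ(u_\e)\ge\oZ(u)$. Upper semicontinuity also gives $\limsup_{\e\to0}\oZ(u_\e)\le\oZ(u)$.
\end{proof}

The second tool compares densities. It will be used in dimensions $m=n$ and $m=n-1$. Suppose that a Radon measure $\lambda_v$ on $\R^m$ is assigned to each convex function $v:\R^m\to\R$, that properties (ii) and (iii) of Lemma~\ref{le:measure} hold, and that $\lambda_{v+t}=e^{-ct}\lambda_v$ for a constant $c$. For a matrix $G>0$, put $E(G)=\{z:z\cdot Gz<1\}$. We call $x$ \emph{regular} for $v$ if the following hold.
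\begin{itemize}
\item $v$ is twice differentiable at $x$.
\item As $r\to0$, the ratio $\lambda_v(x+rE(G))/V_m(rE(G))$ has a finite limit $\lambda_v'(x)$ that does not depend on $G$.
\item Whenever $w:\R^m\to\R$ is convex, $G_1\ge G_2>0$ and
\begin{equation}
\label{eq:touch}
z\cdot G_2z\le v(x+z)-w(x+z)\le z\cdot G_1z
\end{equation}
for all small $z$, we have
\begin{equation}
\label{eq:compare}
\limsup_{r\to0}\frac{\lambda_w(x+rE(G_1))}{V_m(rE(G_2))}\le\lambda_v'(x).
\end{equation}
\end{itemize}

\begin{lemma}
\label{le:compare}
For each $v$, almost every point is regular. Moreover, let $x$ be regular for $v$, and let $w$ have the same value and gradient at $x$ as $v$.
\begin{enumerate}[(i)]
\item If $x$ is regular for $w$ and $\nabla^2w(x)<\nabla^2v(x)$, then $\lambda_w'(x)\le\lambda_v'(x)$.
\item If $\nabla w$ is $L$-Lipschitz near $x$ and $L\Id<\nabla^2v(x)$, then $\lambda_w$ has finite upper density at $x$.
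\end{enumerate}
\end{lemma}
\begin{proof}
The first two requirements hold a.e.\ by the theorems of Aleksandrov and Lebesgue. Suppose that the third fails on a set of positive outer measure. Then there are numbers $a<a'$ and a bounded set $X$ of positive outer measure with the following property. For each $x\in X$ we have $\lambda_v'(x)<a$, while the left side of \eqref{eq:compare} exceeds $a'$ for some $w,G_1,G_2$ satisfying \eqref{eq:touch}, and $G_2$ and $G_2^{-1}$ are bounded independently of $x$.

Let $\delta\in(0,1)$. For each $x\in X$ choose $r<\delta$ such that, with $E_x$ the closure of $x+rE(G_2)$, the inequalities \eqref{eq:touch} hold for $x+z$ in a neighborhood of $E_x$, and
$$\lambda_v(E_x)<aV_m(E_x),\qquad\lambda_{w+r^2}(x+rE(G_1))>a'V_m(E_x).$$
By Vitali's covering lemma, there are finitely many disjoint sets $E_x$ whose total volume is at least a constant $a''>0$ independent of $\delta$. On each of them replace $v$ by $v\vee(w+r^2)$, and call the result $v^\delta$.

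By \eqref{eq:touch}, $w+r^2\le v$ on and just outside $\partial E_x$. So $v^\delta$ is locally convex and hence convex. Also $v\le v^\delta\le v+\delta^2$, and $v^\delta=w+r^2$ on $x+rE(G_1)$. For a fixed large closed ball $B$, locality now gives
$$\lambda_{v^\delta}(B)\ge\lambda_v(B)+(a'-a)a''.$$
As $\delta\to0$, this contradicts upper semicontinuity.

For (i), take $G_{1,2}=\frac12(1\pm\eta)(\nabla^2v(x)-\nabla^2w(x))$ and let $\eta\to0$. In (ii), \eqref{eq:touch} holds with suitable multiples of $\Id$.
\end{proof}

We will combine (ii) with the fact that a Radon measure with finite upper density at every point of an open set is absolutely continuous there.

\section{Classification of Valuations on $\CVc$}

\begin{lemma}
\label{le:reduce}
For $\oZ\in\V$ there are $c_0,c_1\in\R$ such that $u\mapsto\oZ(u)-c_0e^{-\min u}-c_1\int e^{-u}\d x$ belongs to $\V_+$ and vanishes at $\ell_P$ for all polytopes $P\ni0$.
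\end{lemma}
\begin{proof}
The map $P\mapsto\oZ(\ell_P)$ is an upper semicontinuous, $\SLn$ invariant valuation on the polytopes containing the origin. By \cite[Corollary 1.2]{lr17}, every such valuation is a linear combination of $1$ and $V_n$. Since $\int e^{-\ell_P}\d x=n!V_n(P)$, we may subtract multiples of the two continuous valuations $e^{-\min u}$ and $\int e^{-u}\d x$ and assume $\oZ(\ell_P)=0$ for all $P$. In particular, $\oZ$ vanishes on functions whose domain is a point.

If $\dom u$ lies in a linear hyperplane and $0\in\argmin u$, then $u(\lambda\,\cdot)$ is an $\SLn$ image of $u$. It converges to $\min u+\Ind_{\{0\}}$ as $\lambda\to\infty$, so $\oZ(u)\le0$. It therefore suffices to prove, by induction on $k\le n$, that $\oZ(u)\ge0$ if $\dim\dom u=k$.

By the induction hypothesis, $\oZ$ vanishes in dimensions below $k$. It is thus additive under polyhedral dissections of $k$-dimensional domains. Let $S$ be a $k$-simplex with vertices $x_i$ and barycentric coordinates $\tau_i$, and let $l$ be affine with $l(x_0)<\dots<l(x_k)$. In the affine hull of $S$ consider the cones
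$$C_j=\{\tau_i\le0\text{ for }i<j,\ \tau_i\ge0\text{ for }i>j\}.$$
Off the hyperplanes $\{\tau_i=0\}$ we have $\mathbf 1_S=\sum_{j=0}^k(-1)^j\mathbf 1_{C_j}$, since the sum telescopes and not all $\tau_i$ can be negative. This is Lawrence's decomposition \cite{lawrence}. The identity $l=l(x_j)+\sum_{i\ne j}\tau_i(l(x_i)-l(x_j))$ shows that $l+\Ind_{C_j}$ is a translate of $l(x_j)+\ell_P$ for a simplex $P$. Hence
$$\oZ(l+\Ind_S)=\sum\nolimits_j(-1)^j\oZ(l+\Ind_{C_j})=0.$$
By upper semicontinuity, $\oZ(l+\Ind_S)\ge0$ for all affine $l$. By triangulation, $\oZ\ge0$ on piecewise affine functions with $k$-dimensional polytopal domain. These approximate every $u$ with $\dim\dom u=k$, so $\oZ(u)\ge0$.
\end{proof}

In the next five lemmas, $\oZ\in\V_+$ vanishes at all $\ell_P$, and $\mu_u$ are its measures.

\begin{lemma}
\label{le:bulk}
There is a function $\zeta$ satisfying (A1) and (A2) such that, for every $u\in\CV$, the absolutely continuous part of $\mu_u$ has density $e^{-u}\zeta(\sigma_u,\beta_u)$ on $\{\nabla u\ne0\}$. Moreover, $\mu_u$ is absolutely continuous on every open set where $\nabla u$ is locally Lipschitz and non-zero.
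\end{lemma}
\begin{proof}
Near an interior point of its domain, a convex function agrees with a finite convex function on $\Rn$. So we may consider finite functions only and use Lemma~\ref{le:compare} with $\lambda_v=\mu_v$.

Call $(v,x)$ a \emph{regular pair} if $x$ is regular for $v$ and $\nabla v(x)\ne0$, and put $d(v,x)=e^{v(x)}\mu_v'(x)$. Regularity and $d$ are preserved by affine maps of determinant one and by adding constants. Quadratic functions provide regular pairs for which both $\sigma_v(x)$ and $\beta_v(x)$ are arbitrarily large. Hence Lemmas~\ref{le:inv}(iii) and~\ref{le:compare}(ii) prove the assertion on absolute continuity.

For $s,b\ge0$ define
$$\zeta(s,b)=\inf\{d(v,x)\,:\,(v,x)\text{ a regular pair},\ \sigma_v(x)>s,\ \beta_v(x)>b\}.$$
This function is finite and non-decreasing in each variable, and
\begin{equation}
\label{eq:right}
\zeta(s,b)=\lim_{\delta\downarrow0}\zeta(s+\delta,b+\delta).
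\end{equation}
By Lemmas~\ref{le:inv}(iii) and~\ref{le:compare}(i), every regular pair satisfies
\begin{equation}
\label{eq:upper}
d(v,x)\le\zeta(\sigma_v(x),\beta_v(x)).
\end{equation}

Let $p\ne0$, and let $\varphi$ be a $\mathbb Z^n$-periodic $C^{1,1}$ function such that $A+\nabla^2\varphi$ is uniformly positive definite. For $\eta>0$ put $v=q_{p,A+\eta\Id}$ and $v_k=v+k^{-2}\varphi(k\,\cdot)$, so that $v_k\to v$. Let $L$ be a sufficiently small cube centered at $0$, and let $k$ be large. By Lemma~\ref{le:inv}(i) and compactness, at a.e.\ $x\in L$ both invariants of $v_k$ exceed those of $(p,A+\nabla^2\varphi(kx))$, while those of $v$ are below those of $(p,A+2\eta\Id)$. The definition of $\zeta$, the absolute continuity of $\mu_v$ on $L$ and \eqref{eq:upper} give
$$\limsup_k\int_Le^{-v_k}\zeta[p,A+\nabla^2\varphi(kx)]\d x\le\mu_v(L)\le\zeta[p,A+2\eta\Id]\int_Le^{-v}\d x.$$
The left side equals $\int_Q\zeta[p,A+\nabla^2\varphi]\d x\int_Le^{-v}\d x$. Letting $\eta\to0$ and using \eqref{eq:right} proves the inequality in (A2) for all such periodic $\varphi$, and in particular (A2).

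Now take $(p,A)=(e_n,\diag(s,1,\dots,1,b))$, and let $\varphi$ be a function of $x_1$ alone or of $x_n$ alone whose second derivative takes two values. This shows that $\zeta$ is concave in each variable on $(0,\infty)^2$. By \eqref{eq:right}, it is concave and continuous in each variable on $[0,\infty)^2$. Being monotone, it is jointly continuous. Hence equality holds in \eqref{eq:upper} whenever $\nabla^2v(x)>0$.

For general $v$ put $v_k=v+|\cdot|^2/(2k)$. Let $v$ have gradient $p\ne0$ and Hessian $A$ at $x$, and write $\beta=\beta(p,A)$. Clearly $\sigma_{v_k}(x)\to\sigma_v(x)$. If $\xi\cdot(p+x/k)=1$, then either $|\xi|^2/k\ge\beta$ or $|\xi\cdot p-1|\le|x|\sqrt{\beta/k}$. Since $\xi\cdot A\xi\ge\beta(\xi\cdot p)^2$, it follows that $\liminf_k\beta_{v_k}(x)\ge\beta$. By Fatou's lemma, for every cube $L$,
$$\mu_v(L)\ge\limsup_k\mu_{v_k}(L)\ge\int_{L\cap\{\nabla v\ne0\}}e^{-v}\zeta(\sigma_v,\beta_v)\d x.$$
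So equality holds a.e.\ in \eqref{eq:upper}. Finally, $\zeta(0,0)=0$ because $\oZ(\ell_Q)=0$.
\end{proof}

The measure of the zero function is translation invariant. It is therefore $c_2$ times Lebesgue measure for some $c_2\ge0$.

\begin{lemma}
\label{le:argmin}
If $u$ is a parallel function, then $\mu_u=c_2e^{-u}\d x$ on $K=\argmin u$.
\end{lemma}
\begin{proof}
On $\interior K$ this holds by locality. The function $v^\delta(x)=\inf_z(u(z)+\delta|x-z|)$ agrees with $u$ on the neighborhood $\{|\nabla u|<\delta\}$ of $K$, and it converges to the constant $\min u$ as $\delta\to0$. Hence $\mu_u(K)=\lim_{\delta\to0}\mu_{v^\delta}(K)\le c_2e^{-\min u}V_n(K)$, and so $\mu_u(\partial K)=0$.
\end{proof}

We turn to the boundary of the domain.

\begin{lemma}
\label{le:mono}
Let $u,v\in\CV$ with $D_u=D_v=D$, and let $v$ be steep. If $u\le v$ on an open set $U$, then $\mu_v\le\mu_u$ on $U\cap\partial D$.
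\end{lemma}
\begin{proof}
It suffices to consider a non-empty compact set $L\subseteq\partial D$ in the interior of a cube contained in $U$. Restrict both functions and $D$ to this cube. Then $u\le v$ everywhere, and $v$ has no subgradient on $L$.

Let polytopes $P_k\subset\interior D$ increase to $\interior D$, and define $w_k\in\CV$ by $w_k^*=(u+\Ind_{P_k})^*\vee v^*$. Then $u\le w_k\le u+\Ind_{P_k}$, so $w_k\to u$. Also $w_k\le v$. Since $v$ is bounded on a neighborhood of $P_k$, we have $w_k^*(y)=v^*(y)$ for all sufficiently large $|y|$. Therefore $w_k(x)=v(x)$ wherever $v$ has a sufficiently large subgradient.

The graph of $\partial v$ is closed, so this applies to all $x\in\interior D$ near $L$. By continuity along segments, $w_k=v$ on a neighborhood of $L$. Thus $\mu_v(L)=\lim_k\mu_{w_k}(L)\le\mu_u(L)$.
\end{proof}

\begin{lemma}
\label{le:boundary}
There is $c_3\ge0$ such that $\mu_u=c_3e^{-u}\Omega_{D_u}$ on $\partial D_u$ for every parallel function $u$.
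\end{lemma}
\begin{proof}
For a closed convex set $D\ne\Rn$ with interior points, the function
$$v_D=\Ind_D-\sqrt{\operatorname{dist}(\cdot,\partial D)}$$
is convex, steep and continuous on $D$. Let $\nu_D$ be the restriction of $\mu_{v_D}$ to $\partial D$. Let $D_u=D$. Comparing $u$ locally with the functions $v_D+t$ by Lemma~\ref{le:mono}, we obtain on $\partial D$
\begin{align}
\mu_u&\le e^{-u}\nu_D\quad\text{if $u$ is steep},\label{eq:bup}\\
\mu_u&\ge e^{-u}\nu_D\quad\text{if $u$ is finite and continuous on $D$}.\label{eq:blow}
\end{align}
Indeed, $v_D+t\le u$ on the open set $\{u>t\}$. If $u$ is continuous on $D$, then $u\le v_D+t$ near each boundary point where $u<t$. Applying both inequalities to affine images of $v_D$ shows that $D\mapsto\nu_D$ commutes with affine maps of determinant one.

For convex $g:\R^{n-1}\to\R$, let $\lambda_g$ be the projection of $\nu_{\epi g}$ to $\R^{n-1}$. These measures are local, and $\lambda_{g+t}=\lambda_g$. If $g_k\to g$, then $v_{\epi g_k}\to v_{\epi g}$. Applying Lemma~\ref{le:measure}(iii) to compact neighborhoods of the graph of $g$ over a compact set $L$ gives $\limsup_k\lambda_{g_k}(L)\le\lambda_g(L)$. So Lemma~\ref{le:compare} is available.

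Consider the transformations
$$g\mapsto\det\psi\cdot(g\circ\psi)+l,$$
where $\psi$ is an affine map of $\R^{n-1}$ with positive determinant and $l$ is an affine function. They come from affine maps of $\Rn$ of determinant one. They preserve regularity and multiply both $\lambda_g'$ and $(\det\nabla^2g)^\theta$ by $\det\psi$. They can move a regular point with positive definite Hessian to any position, with any prescribed value, gradient and positive definite Hessian.

Let $c_3$ be the infimum of $\lambda_g'(x)/(\det\nabla^2g(x))^\theta$ over all $g$ and all regular $x$ with $\nabla^2g(x)>0$. By Lemma~\ref{le:compare}(i), $\lambda_g'(x)\le c_3(\det A)^\theta$ for every regular $x$ and every $A>\nabla^2g(x)$. Hence $\lambda_g'=c_3(\det\nabla^2g)^\theta$ at all regular points. By Lemma~\ref{le:compare}(ii), $\lambda_g$ is absolutely continuous where $g$ is $C^{1,1}$. Since $(\det\nabla^2g)^\theta\d x$ is the projection of $\Omega_{\epi g}$, we conclude that $\nu_D=c_3\Omega_D$ whenever $\partial D$ is $C^{1,1}$.

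Now let $u$ be a parallel function, $D=D_u$ and $0\in\interior D$. The upper bound is \eqref{eq:bup}. For $0<\tau<1$, \eqref{eq:blow} applies to $u+\Ind_{\tau D}$. These functions converge to $u$ as $\tau\to1$, and $u(\tau x)\to u(x)$ on $\partial D$. Let $\chi\ge0$ be continuous with compact support. Lemma~\ref{le:measure}(iii), applied to the superlevel sets of $\chi$, and Fatou's lemma give
$$\int\chi\d\mu_u\ge\limsup_{\tau\to1}c_3\tau^{n(n-1)\theta}\int\chi(\tau x)e^{-u(\tau x)}\d\Omega_D(x)\ge c_3\int\chi e^{-u}\d\Omega_D.$$
This is the lower bound.
\end{proof}

\begin{lemma}
\label{le:growth}
The triple $(\zeta,c_2,c_3)$ satisfies (A3).
\end{lemma}

The proof uses a construction of radial functions and is given in the Appendix.

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:clm} and Lemma~\ref{le:suff}, \eqref{eq:main} defines a member of $\V$.

Conversely, let $\oZ\in\V$ and subtract the two terms from Lemma~\ref{le:reduce}. Lemmas~\ref{le:bulk}--\ref{le:growth} provide an admissible triple such that $\mu_{u_\e}=m_{u_\e}$ for all $u\in\CVc$ and $\e>0$. By Lemmas~\ref{le:zonoid}, \ref{le:measure}(iv) and~\ref{le:limit},
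$$\oZ(u)=\lim_{\e\to0}\oZ(u_\e)=\lim_{\e\to0}\Phi(u_\e)=\Phi(u).$$

For uniqueness, let $\oZ$ be given by \eqref{eq:main}. Then $c_0=\oZ(\Ind_{\{0\}})$. The conjugate of $q_{p,A}+\Ind_{rQ}$ is piecewise quadratic \cite[Theorem 11.14]{rw}, so its Hessian takes finitely many values a.e. A value with non-zero cofactor matrix has a kernel of dimension at most one. Thus the last term of \eqref{eq:phi} vanishes for these functions, and
\begin{equation}
\label{eq:recover}
\lim_{r\to0}\frac{\oZ(q_{p,A}+\Ind_{rQ})-c_0e^{-\min_{rQ}q_{p,A}}}{r^n}=
\begin{cases}
c_1,&p\ne0,\ A=0,\\
c_1+c_2,&p=0,\ A=0,\\
c_1+\zeta[p,A],&p\ne0,\ A>0.
\end{cases}
\end{equation}
This determines $c_1$, $c_2$ and $\zeta$. Then $\oZ(\Ind_{B^n})$ determines $c_3$.
\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:hom}}

For a continuous, concave $h\ge0$, put $h^\sharp(x)=\sup_{b>0}(h(b)-x)_+/b$. This is the least slope with $h(b)\le x+h^\sharp(x)b$ for all $b>0$. For $\gamma>1$ and $\lambda>0$ we claim that
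\begin{equation}
\label{eq:dini}
\int^\infty x^{\gamma-1}h^\sharp(\lambda x)\,\frac{\d x}x<\infty\quad\Longleftrightarrow\quad\int_1^\infty\frac{h(b)^\gamma}{b^2}\d b<\infty.
\end{equation}
Both statements hold if $h$ is bounded. Otherwise $h$ has an inverse $g$, and $x/g(2x)\le h^\sharp(x)\le x/g(x)$ for large $x$. The claim then follows from $1/g(x)=\int_{\{h>x\}}b^{-2}\d b$ and Fubini's theorem. Since $h^\sharp$ is monotone, the left statement is also equivalent to the eventual summability of the suprema of $x^{\gamma-1}h^\sharp(\lambda x)$ over the intervals of a geometric progression.

Replacing $u$ by $u(\cdot/\lambda)$ in \eqref{eq:main} has the same effect as replacing the data by
$$c_0,\quad\lambda^nc_1,\quad\lambda^nc_2,\quad\lambda^{n(1-2\theta)}c_3,\quad\lambda^n\zeta(\lambda^{-2n}s,b).$$
By uniqueness, $\oZ$ is homogeneous of degree $n(1-2\alpha)$ if and only if the constants belonging to other degrees vanish and $\zeta(s,b)=s^\alpha h(b)$ for $s>0$, where $h=\zeta(1,\cdot)$. If $h\ne0$, then \eqref{eq:scale} and \eqref{eq:growth} force $0\le\alpha\le\theta$. For $\alpha=0$, a non-zero value $h(0)$ in (i) can be absorbed in $c_1$ and $c_2$, so we take $h(0)=0$.

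Every such $\zeta$ satisfies (A2). Indeed, $\sigma$ and $\det$ are linear combinations of minors, so their averages over $A+\nabla^2\varphi$ equal their values at $A$. The average of the concave function $\beta$ is at most its value at $A$. By H\"older's inequality, $\sigma^\alpha$ and $\sigma^\alpha\beta=(\det)^\alpha\beta^{1-\alpha}$ satisfy (A2). Finally, $s^\alpha h(b)$ is an infimum of non-negative linear combinations of $s^\alpha$ and $s^\alpha b$.

It remains to examine (A3). For $\alpha=0$ it is equivalent to $h\le c_2$, as one sees by letting $s\to0$. For $\alpha=\theta$ it is equivalent to $h\le c_3$, by letting $s\to\infty$. Let $0<\alpha<\theta$, so that $c_2=c_3=0$. For $s$ bounded away from $0$, the required estimate follows from $h(b)\le h(1)(1+b)$. Near $s=0$, (A3) says that for each $\eta>0$ the dyadic suprema of $s^{\alpha-\theta}h^\sharp(\eta s^{-\alpha})$ are summable. With $x=s^{-\alpha}$, this is \eqref{eq:dini} for $\gamma=\theta/\alpha$. In all cases $h(b)/b\to0$, so $\zeta^\infty=0$.
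\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:tilt}}

Let $\oZ$ have the stated properties. Then $c_0=0$. Taking $l=1$ gives $\oZ\ge0$, so $c_1\ge0$ by \eqref{eq:recover}. On $rQ$, the function $q_{p',A}+Cr$ exceeds $q_{p,A}$ by a non-negative affine function. Hence the limits in \eqref{eq:recover} do not depend on $p$. It follows that $c_2=0$ and $\zeta(\lambda^2s,\lambda^{-2}b)=\zeta(s,b)$. Thus $\zeta(s,b)=h_0(sb)$ with $h_0$ continuous, concave and $h_0(0)=0$.

Every such $\zeta$ satisfies (A1), and (A2) holds by Jensen's inequality. For bounded $s$, the estimate in (A3) follows from $h_0(sb)\le\eta+h_0^\sharp(\eta)sb$. For large $s$, (A3) says that the dyadic suprema of $s^{1-\theta}h_0^\sharp((c_3+\eta)s^\theta)$ are summable for each $\eta>0$. With $x=s^\theta$, this is \eqref{eq:dini} for $\gamma=n+1$, and it implies $\zeta^\infty=0$. We obtain the stated representation with $h=c_1+h_0$ and $c=c_3$.

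Conversely, this argument shows that each of the stated maps belongs to $\V$, and the two additional properties are evident. Homogeneity of degree $n^2/(n+2)$ corresponds to $\alpha=1/(n+2)$. It holds exactly when $c=0$ and $h(b)=h(1)b^{1/(n+2)}$.
\hfill\qedsymbol

\section*{Appendix}

We prove Lemma~\ref{le:growth}. Fix $\eta>0$ and choose $\varrho>1$ with $\varrho^{-3n}(c_i+\eta)>c_i$ for $i=2,3$. Let $R_j(s)=c_2+\eta$ for $j<0$ and $R_j(s)=(c_3+\eta)s^\theta$ for $j\ge0$. Put
$$w_j=\min\Big\{1,\ \sup\Big\{\frac{(\zeta(s,b)-R_j(s))_+}{s^\theta b}\,:\,\varrho^j\le s^\theta\le\varrho^{j+1},\ b>0\Big\}\Big\}.$$
It suffices to show that $\sum_{j\in\mathbb Z}w_j<\infty$. Indeed, then $\zeta(s,b)\le R_j(s)+w_js^\theta b$ on the $j$-th interval for all but finitely many $j$. On the remaining intervals $\zeta(s,b)\le C(1+b)$ by \eqref{eq:scale}. Regrouping into dyadic intervals gives (A3).

From now on consider only indices with $w_j>0$. For each of them choose $s_j$ in the $j$-th interval and $b_j>0$ with
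$$\zeta(s_j,b_j)\ge R_j(s_j)+\tfrac12w_j\varrho^jb_j.$$
A \emph{$j$-block} of a convex, non-decreasing function $\psi$ on $[0,\infty)$ is an interval on which $\psi''=b_j(\psi')^2$ and $\psi'$ runs from $\varrho^j$ to $\varrho^{j+1}$. Its length and the increase of $\psi$ on it are, respectively,
$$l_j=\frac{1-\varrho^{-1}}{\varrho^jb_j}\qquad\text{and}\qquad t_j=\frac{\log\varrho}{b_j}.$$
Blocks joined continuously in increasing order of $j$ form a convex function.

For $u(x)=\psi(|x|)$ we have $\sigma_u=(\psi')^{n+1}/|x|^{n-1}$ and $\beta_u=\psi''/(\psi')^2$. If $|x|\in[\varrho^{-1},\varrho]$ lies in a $j$-block, then $\sigma_u\ge\varrho^{-2n}s_j$ and $\beta_u=b_j$. By Lemma~\ref{le:bulk} and \eqref{eq:scale}, the density of $\mu_u$ there is at least
\begin{equation}
\label{eq:block}
\varrho^{-2n}e^{-u}\big(R_j(s_j)+\tfrac12w_j\varrho^jb_j\big).
\end{equation}
In particular, if $\psi$ is bounded on its domain, a $j$-block inside $[1,\varrho]$ carries mass at least $cw_j$, with $c>0$ independent of $j$.

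Suppose that $\sum_{j<0}w_j=\infty$. If $\sum_{j<0}l_j<\infty$, choose $k\ge1$ with $\sum_{j\le-k}l_j\le\varrho-1$. Let $\psi$ vanish on $[0,1]$, continue with all blocks with $j\le-k$, and be $\infty$ afterwards. Then $\mu_u(\varrho B^n)=\infty$, which is impossible.

If instead $\sum_{j<0}l_j=\infty$, let $\psi_k$ vanish on $[0,1]$, continue with finitely many blocks with $j\le-k$ that cover $[1,\varrho]$, and be $\infty$ beyond $\varrho$. Then $\psi_k(|\cdot|)\to\Ind_{\varrho B^n}$. Lemma~\ref{le:measure}(iii) for the set $\{1\le|x|\le\sqrt\varrho\}$ and \eqref{eq:block} give $\varrho^{-2n}(c_2+\eta)\le c_2$. This contradicts the choice of $\varrho$.

Now suppose that $\sum_{j\ge0}w_j=\infty$. If $\sum_{j\ge0}t_j<\infty$, then also $\sum_{j\ge0}l_j<\infty$, since $l_j\le t_j$ for $j\ge0$. Using all blocks with $j\ge k$ for a large $k$ again produces infinite mass in $\varrho B^n$.

If instead $\sum_{j\ge0}t_j=\infty$, fix $T>0$. Let $\psi_k(r)=-\sqrt{1-r^2}$ until the slope reaches $\varrho^k$. Continue with the blocks with $j\ge k$ until the value $T$ is reached, and let $\psi_k$ be $\infty$ afterwards. The blocks occupy an interval of length at most $(T+1)\varrho^{-k}$, which shrinks to $\{1\}$. Hence $\psi_k(|\cdot|)$ converges to the parallel function $v=(\Ind_{\{0\}})_1$.

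On a $j$-block we have $R_j(s_j)\ge(c_3+\eta)\psi_k'/\varrho$. By \eqref{eq:block}, for large $k$ the blocks carry mass at least
$$\varrho^{-3n}(c_3+\eta)\,nV_n(B^n)\int_0^Te^{-t}\d t.$$
By Lemma~\ref{le:measure}(iii), applied to shrinking closed neighborhoods of $\partial B^n$, this number is at most $\mu_v(\partial B^n)$. By Lemma~\ref{le:boundary}, the latter equals $c_3\,nV_n(B^n)$. Letting $T\to\infty$ contradicts the choice of $\varrho$.
\hfill\qedsymbol

\end{document}
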